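# Decompounding without independence: minimax inference for discretely observed jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A process that jumps at the times of a Poisson process of intensity $\lambda$ is observed at $n$ times spaced $\Delta$ apart. The jump sizes form an arbitrary stationary sequence, subject only to a mixing condition on the observations. The model therefore contains Markov jump processes with bounded rates, functions of such processes, and regime-switching compound Poisson processes. We determine, up to logarithms, the minimax rate for the Lévy distribution function in the uniform norm. For $\lambda\Delta<\pi$ it is $n^{-\omega/2}$, where $\omega<1$ is an explicit harmonic measure. For $\lambda\Delta\ge\pi$ identifiability fails. When jumps can neither vanish nor cancel, a second harmonic measure gives the rate. It equals one exactly when $\lambda\Delta\le\log2$, and a Donsker theorem holds for $\lambda\Delta<\log 2$. The same exponents are attained for all bounded functionals of the continuous-time path.

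## 1 Introduction

Let $(\Pi_t)_{t\ge0}$ be a Poisson process with intensity $\lambda>0$. Let $Y_1,Y_2,\dots$ be a strictly stationary real sequence, and suppose that this sequence and a starting value $X_0$ are jointly independent of $\Pi$. We consider

$$X_t=X_0+S_{\Pi_t},\qquad S_m=Y_1+\dots+Y_m. \tag{1.1}$$

We observe $X_0,X_\Delta,\dots,X_{n\Delta}$ with $\Delta>0$ fixed, and wish to estimate

$$F(t)=\Pr(Y_1\le t,\ Y_1\ne0),\qquad N(t)=\lambda F(t).$$

Thus $N(t)$ is the mean number of jumps of size at most $t$ per unit of time.

For independent $Y_j$ this is the decompounding problem of Buchmann and Grübel [3]. Their central limit theorem holds in the unweighted uniform norm only if $\lambda\Delta<\log2$. Coca [5], building on Nickl and Reiß [15], removed this restriction and obtained efficient $\sqrt n$-consistent estimators for every $\lambda\Delta$. The proofs rest on the Lévy–Khintchine formula, and hence on independence.

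Independence fails as soon as the jumps depend on the state of the system or on an unobserved environment, as they do in queues, credit ratings, ion channels and regime-switching insurance models. Model (1.1) allows for this. By uniformisation, it contains every stationary Markov jump process with rates at most $\lambda$, and every real function of one.

We determine what remains of the low-frequency theory in this generality. Put $\theta=\lambda\Delta$. The minimax rates are as follows, up to logarithmic factors.

| | $\theta\le\log2$ | $\log2<\theta<\pi$ | $\theta\ge\pi$ |
|---|---|---|---|
| general jumps | $n^{-\omega_{\mathcal G}/2}$ | $n^{-\omega_{\mathcal G}/2}$ | not identifiable |
| jumps that never vanish or cancel | $n^{-1/2}$ | $n^{-\omega_{\mathcal V}/2}$ | not identifiable |

Both exponents in the table lie strictly between $0$ and $1$. The first, $\omega_{\mathcal G}$, is the probability that planar Brownian motion started at $0$ reaches the unit circle before the set $\{e^{\theta(z-1)}:|z|\le1\}$. The second has a similar description.

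In particular the constant $\log2$, which is an artefact for independent jumps, is the true boundary of the parametric regime for dependent ones. This remains so when $X$ is known to be Markov. On the positive side, polynomial rates hold up to $\theta=\pi$ without any smoothness, moment or structural assumption.

Work on decompounding since [5] has treated adaptive density estimation [6], Bayesian inference [11, 16] and other counting laws [1]. Information bounds are in [19]. All of it assumes independent jumps. For Markov chains with a fixed finite state space, likelihood inference is developed in [2].

That two Markov chains can share a skeleton goes back to Speakman [18], and the role of $\pi$ in the uniqueness of Markov logarithms is classical [7]. The constant $\pi$ also appears in the periodic model of [16]. Identifiability for $\theta<\pi$ can be deduced from Carlson's theorem. We claim no novelty for this threshold itself. Our contribution concerns the rates below it.

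The increments of (1.1) can be viewed as a stationary scenery read along an unobserved random walk; see [9] for identifiability in a related setting. The closest methods come from population recovery. Moitra and Saks [14] analysed a linear programme there by the three-circles theorem. Polyanskiy, Suresh and Wu [17] and De, O'Donnell and Servedio [8] obtained sharp bounds, and [17] exhibits a transition from parametric to slower polynomial rates. Similar arguments recover subword counts from a deletion channel [4].

We borrow this strategy, together with the classical principle that harmonic measure governs analytic continuation. The new ingredients are a sharp stability estimate for the Poisson transform in any number of variables, and stationary processes for which the *whole observed trajectory* is no more informative than that estimate allows.

Section 2 introduces the models and estimators and states the results. Section 3 contains the proofs, beginning with the auxiliary results.

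## 2 Main results

### 2.1 Definitions and notation

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $\lambda$, $\Delta$ and the constant $B$ below. For a stationary sequence $(Z_i)$ the strong mixing coefficients are

$$\alpha_Z(k)=\sup\big\{|\Pr(A\cap A')-\Pr(A)\Pr(A')|:\ A\in\sigma(Z_i,i\le j),\ A'\in\sigma(Z_i,i\ge j+k),\ j\ge1\big\}.$$

Let $\varphi(z)=\sum_m\varphi_mz^m$ be a power series in $d$ variables and let $a=(a(m))_{m\in\mathbb N_0^d}$ be a bounded array. We write

$$\|\varphi\|_1=\sum_m|\varphi_m|,\qquad \langle a,\varphi\rangle=\sum_ma(m)\varphi_m .$$

### 2.2 Assumptions and estimators

We consider two classes of processes (1.1). Each has a *working sequence* $(Z_i)$ and a probability generating function $G$.

* **The general class $\mathcal G$.** The stationary sequence $(Y_j)$ is arbitrary. Zero jumps are allowed, so $\lambda$ is only an upper bound on the jump rate, and we take it to be known. Here $Z_i=X_{i\Delta}-X_{(i-1)\Delta}$ and $G(z)=e^{\theta(z-1)}$.
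* **The class $\mathcal V$ of visible jumps.** We require $\Pr(S_m=0)=0$ for all $m\ge1$, and $\lambda$ may be unknown. Here $Z_i$ is the $i$-th *non-zero* increment and $G(z)=(e^{\theta z}-1)/(e^\theta-1)$.

In both cases $Z_i=S_{T_i}-S_{T_{i-1}}$, where $(T_i)$ is a random walk from $T_0=0$, independent of $(Y_j)$, whose steps have generating function $G$. The following condition is part of the definition of both classes.

**Assumption.** For a fixed $B\ge1$, we have $\alpha_Z(k)\le Bk^{-4}$ for all $k\ge1$.

Conditioning on the walk gives $\alpha_Z(k)\le\mathbb E\,\alpha_Y(T_{k-1}+1)$. The assumption therefore holds for some $B$ whenever $\alpha_Y(k)=O(k^{-4})$.

Write

$$G(z)=w_0+\kappa e^{\theta z},\qquad (w_0,\kappa)=\begin{cases}(0,\ e^{-\theta})&\text{in }\mathcal G,\\[2pt] \big(-\frac1{e^\theta-1},\ \frac1{e^\theta-1}\big)&\text{in }\mathcal V,\end{cases}$$

and let $K=G(\{|z|\le1\})$. Suppose $\theta<\pi$. If $|w_0|<1$, define

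$$\omega=\Pr\big(\text{planar Brownian motion from }w_0\text{ hits the unit circle before }K\big). \tag{2.1}$$

If $|w_0|\ge1$, put $\omega=1$. This happens exactly in $\mathcal V$ with $\theta\le\log2$. In all other cases $0<\omega<1$, because $K$ has interior points and is disjoint from $[-1,w_0]$. We write $\omega_{\mathcal G}$ or $\omega_{\mathcal V}$ when the class matters.

To construct the estimators, let $I_t=(-\infty,t]\setminus\{0\}$ and $a_t(m)=\Pr(S_m\in I_t)$. Then

$$F(t)=a_t(1),\qquad b_t(k):=\Pr(Z_1+\dots+Z_k\in I_t)=\langle a_t,G^k\rangle. \tag{2.2}$$

Let $n_*$ be the number of observed terms of the working sequence. For $1\le k\le n_*/2$ put

$$\hat b_t(k)=\frac1{n_*-k+1}\sum_{i=0}^{n_*-k}\mathbf 1\{Z_{i+1}+\dots+Z_{i+k}\in I_t\},$$

and put $\hat b_t(k)=0$ for all other $k$.

In $\mathcal G$ let $\hat\theta=\theta$. In $\mathcal V$ let $\hat\theta=\min\{\pi,-\log(1-n_*/n)\}$. Let $\hat G$ be $G$ with $\hat\theta$ in place of $\theta$, extended by continuity at $\hat\theta=0$. Choose $\hat a_t\in[0,1]^{\mathbb N_0}$ that minimises

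$$a\mapsto\sup_{k\ge0}\,(1+k)^{-2}\big|\langle a,\hat G^k\rangle-\hat b_t(k)\big| \tag{2.3}$$

to within $1/n$. For measurability, take the first such element in a fixed enumeration of the finitely supported rational sequences. The estimators are

$$\hat F_n(t)=\hat a_t(1),\qquad \hat N_n=\hat\theta\,\hat F_n/\Delta .$$

They involve no bandwidth and do not use $B$ or $\omega$. In $\mathcal V$ they do not use $\lambda$.

### 2.3 Minimax rates and limit theorems

#### 2.3.1 The minimax rate

For a class $\mathcal C$ let $R_n(\mathcal C)=\inf_{\tilde N}\sup_{X\in\mathcal C}\mathbb E\|\tilde N-N\|_\infty$, where the infimum is over all estimators based on $X_0,\dots,X_{n\Delta}$.

**Theorem 2.1.** *Let $\mathcal C$ be $\mathcal G$ or $\mathcal V$.*

*(a) If $\theta<\pi$, then for all large $n$*

$$c\,n^{-\omega/2}(\log n)^{-75}\ \le\ R_n(\mathcal C)\ \le\ \sup_{X\in\mathcal C}\mathbb E\|\hat N_n-N\|_\infty\ \le\ C\,n^{-\omega/2}(\log n)^{24}.$$

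*The same bounds hold for $F$ and $\hat F_n$. In $\mathcal V$ with $\theta<\log2$ they hold without the logarithms.*

*(b) The lower bound persists if $\mathcal G$ is restricted to functions of stationary finite-state Markov chains. It also persists if $\mathcal V$ is restricted to stationary Markov processes $X$.*

*(c) If $\theta\ge\pi$, then $\mathcal C$ contains two stationary Markov processes with different $N$ and the same law of $(X_{k\Delta})_{k\ge0}$.*

We have not optimised the powers of $\log n$. For chains with finitely many states, the upper bound depends on the chain only through $\lambda$ and $B$, and not on the number of states.

#### 2.3.2 Discussion of the exponent

**Lemma 2.2.** *For $0<\theta<\pi$ we have $1-\theta\le\omega_{\mathcal G}\le1-\theta/\pi$, and $\omega_{\mathcal G}=1-\theta+O(\theta^3)$ as $\theta\to0$. For $\log3<\theta<\pi$ we have $\omega_{\mathcal V}\le1-\theta/\pi$.*

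For small $\lambda\Delta$ the rate in $\mathcal G$ is therefore close to $n^{-(1-\lambda\Delta)/2}$. Dependence costs a power of $n$ at every fixed sampling step. Both exponents tend to zero as $\theta\uparrow\pi$.

#### 2.3.3 A Donsker theorem

In $\mathcal V$ with $\theta<\log2$, the logarithmic series gives

$$z=\sum_{k\ge1}c_k(\theta)G(z)^k,\qquad c_k(\theta)=\frac{(-1)^{k+1}(e^\theta-1)^k}{k\theta}, \tag{2.4}$$

with convergence in $\|\cdot\|_1$. This suggests $\tilde F_n(t)=\sum_kc_k(\hat\theta)\hat b_t(k)$, which is the series of [3] with moving sums in place of convolution powers. Extend $(Z_i)$ to a two-sided stationary sequence and put

$$\psi_{t,j}=\sum_{k\ge1}c_k(\theta)\mathbf 1\{Z_{j+1}+\dots+Z_{j+k}\le t\},\qquad D(t)=\sum_{k\ge1}c_k'(\theta)b_t(k).$$

**Theorem 2.3.** *Let $X\in\mathcal V$ and $\theta<\log2$. Then $\sqrt n(\tilde F_n-F)$ converges in law in $\ell^\infty(\mathbb R)$ to a tight centred Gaussian process with covariance*

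$$\Sigma_{s,t}=\frac1{1-e^{-\theta}}\sum_{j\in\mathbb Z}\operatorname{Cov}(\psi_{s,0},\psi_{t,j})+(e^\theta-1)D(s)D(t).$$

#### 2.3.4 Path functionals and Markov processes

The exponent $\omega$ also governs the law of the unobserved path.

**Theorem 2.4.** *Let $\mathcal C$ be $\mathcal G$ or $\mathcal V$, with $\lambda$ known and $\theta<\pi$. Fix $t_0,\eta>0$. For every measurable $[0,1]$-valued functional $\Psi$ of paths on $[0,t_0]$ there is an estimator $\hat\Psi_n$ with*

$$\sup_{X\in\mathcal C}\mathbb E\big|\hat\Psi_n-\mathbb E\Psi(X-X_0)\big|\le C\,n^{-\omega/2+\eta}.$$

*Here $C$ depends on $t_0$ and $\eta$ but not on $\Psi$. There is a $\Psi$ for which $\omega$ cannot be replaced by a larger number.*

*The same bound, with $\omega=\omega_{\mathcal G}$, holds for estimating $\mathbb E\Psi(X)$ when $X_t=\xi_{\Pi_t}$, where $(\xi_j)$ is a stationary sequence in any measurable space, independent of $\Pi$, and $(X_{k\Delta})$ satisfies the mixing assumption.*

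Finally, let $\mathcal M\subset\mathcal G$ consist of the fully observed stationary Markov jump processes on $\mathbb R$ with state-dependent rates at most $\lambda$.

**Theorem 2.5.** *For every $\theta>0$ and every sufficiently large $B$, there is $c>0$ such that $R_n(\mathcal M)\ge n^{-1/2+c}$ for all large $n$.*

Together with Theorem 2.1, this shows that the minimax rate over $\mathcal M$ is polynomial if and only if $\lambda\Delta<\pi$, and that it is never parametric. We do not determine the exact exponent for $\mathcal M$. All our lower bounds are minimax statements, and they do not exclude faster rates under smoothness assumptions.

## 3 Proofs

Section 3.1 contains the analytic results, and Section 3.2 the probabilistic tools. The remaining subsections prove the statements of Section 2.

### 3.1 Sharp stability for the Poisson transform

Throughout this subsection $\theta<\pi$. The function $G$ is injective on $\{|z|<\pi/\theta\}$ and maps this disc into $\mathbb C\setminus(-\infty,w_0]$. Its inverse is

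$$f(w)=\theta^{-1}\operatorname{Log}\big((w-w_0)/\kappa\big),$$

with the principal branch, and $f$ is holomorphic on the whole slit plane.

The set $K$ touches the unit circle at $1$, so we first separate the two. For small $\delta>0$ we use one of the choices

$$(r,\rho)=\big(1+\delta,\ G(1+2\delta)\big)\quad\text{or}\quad(r,\rho)=\big(1-2\delta,\ G(1-\delta)\big). \tag{3.1}$$

We assume $|w_0|\le1$ for the first choice and $|w_0|<1$ for the second. Let

$$K_r=G(\{|z|\le r\}),\qquad \Omega=\{|w|<\rho\}\setminus K_r.$$

On $K_r$ we have $|w|\le G(r)\le\rho-c\delta$. Hence $\Omega$ is a ring domain bounded by two disjoint analytic curves, and it contains $w_0$. Let $u$ be harmonic in $\Omega$, equal to $0$ on $\partial K_r$ and to $1$ on $|w|=\rho$.

There is a conformal map $\Phi:\Omega\to\{1<|x|<e^\mu\}$ with $|\Phi|=e^{\mu u}$, which extends to a homeomorphism of the closures. The domain $\Omega$ contains the annulus $G(r)<|w|<\rho$ and lies in a fixed annulus centred at $G(0)$. Monotonicity of the modulus gives

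$$c\delta\le\mu\le C.$$

The domain is symmetric about the real axis, so we may take $\Phi(\bar w)=\overline{\Phi(w)}$, with $\Phi>0$ on the interval $(-\rho,G(-r))$. This interval contains $w_0$. Since $\Phi$ is injective, $u$ is strictly decreasing on it.

**Lemma 3.1.** *For both choices in (3.1), $|u(w_0)-\omega|\le C\delta^{1/4}$.*

*Proof.* Let $p_1,p_2>0$ be the coefficients of $z$ and $z^2$ in $G$. For $|z|\le1$,

$$|p_1+p_2z|^2\le(p_1+p_2)^2-p_1p_2|1-z|^2.$$

Hence $1-|G(z)|\ge c|1-z|^2$. Since $|1-G(z)|\le C|1-z|$, we get

$$1-|w|\ge c|1-w|^2\qquad(w\in K). \tag{3.2}$$

Put $E_0=K$, $E_0'=K_r$, $E_1=\{|w|\ge1\}$ and $E_1'=\{|w|\ge\rho\}$. The Hausdorff distance between $E_i$ and $E_i'$ is at most $C\delta$. Run Brownian motion from $w_0$ until it first hits one of the four sets, say at a point $x\in E_i\cup E_i'$.

Before that time the path stays in the half-plane $\operatorname{Re}w<1$, and it starts in $\operatorname{Re}w\le0$. So the event $|x-1|<\delta^{1/4}$ has probability at most $C\delta^{1/4}$. Outside this event, (3.2) shows that $x$ is at distance at least $c\delta^{1/2}$ from $E_{1-i}\cup E_{1-i}'$. It is also within $C\delta$ of both $E_i$ and $E_i'$.

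Beurling's estimate [13, Section 3.8] states that if a closed connected set meets both $\{|w-x|\le s\}$ and $\{|w-x|\ge s'\}$, then Brownian motion from $x$ travels distance $s'$ without hitting it with probability at most $C(s/s')^{1/2}$. Thus, outside a further event of probability $C\delta^{1/4}$, the path hits both $E_i$ and $E_i'$ before either of the other two sets. In that case the events that define $\omega$ and $u(w_0)$ agree. ∎

**Proposition 3.2.** *Let $d\ge1$, $\varepsilon>0$, and let $a:\mathbb N_0^d\to[-1,1]$ satisfy*

$$\Big|\Big\langle a,\prod_{i=1}^dG(z_i)^{k_i}\Big\rangle\Big|\le\varepsilon\prod_{i=1}^d(1+k_i)^2\qquad\text{for all }k\in\mathbb N_0^d.$$

*Then, for all $0<\delta<c$,*

$$|a(1,\dots,1)|\le(C\delta^{-6})^d\,\varepsilon^{\,\omega-C\delta^{1/4}}.$$

*If $|w_0|>1$, then $|a(1,\dots,1)|\le C^d\varepsilon$. The constants do not depend on $d$.*

*Proof.* We may assume $\varepsilon\le1$. If $|w_0|>1$, apply (2.4) in each variable. Now let $|w_0|\le1$, and take the first choice in (3.1). For $\zeta\in\overline\Omega^{\,d}$ define

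$$R(\zeta)=\Big\langle a,\prod_{i=1}^d\frac1{\zeta_i-G(z_i)}\Big\rangle .$$

By Koebe's quarter theorem, $|\zeta_i-G(z)|\ge c\delta$ for $|z|\le1+\delta/2$. Cauchy's inequalities then give $\|1/(\zeta_i-G)\|_1\le C\delta^{-2}$. So $R$ is holomorphic near $\overline\Omega^{\,d}$, and $|R|\le(C\delta^{-3})^d$ on $\overline\Omega^{\,d}$.

If $|\zeta_i|=\rho$ for all $i$, expand $1/(\zeta_i-G)=\sum_k\zeta_i^{-k-1}G^k$. This converges in norm because $\|G\|_1=1<\rho$. It gives

$$|R(\zeta)|\le\varepsilon\Big(\sum_k(1+k)^2\rho^{-k}\Big)^d\le\varepsilon\,(C\delta^{-3})^d .$$

For real $\phi_1,\dots,\phi_d$, apply the three-circles theorem to the function of one variable

$$x\mapsto R\big(\Phi^{-1}(e^{i\phi_1}x),\dots,\Phi^{-1}(e^{i\phi_d}x)\big),\qquad1\le|x|\le e^\mu .$$

It follows that

$$|R(\zeta)|\le(C\delta^{-3})^d\varepsilon^{v}\qquad\text{whenever }u(\zeta_1)=\dots=u(\zeta_d)=v. \tag{3.3}$$

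Take $v=u(w_0)-\delta$ and let $\Gamma=\{u=v\}$. This is a Jordan curve around $K_r$. It avoids $(-\infty,w_0]$, since $u>v$ on $[-\rho,w_0]$. Therefore $f$ is holomorphic on and inside $\Gamma$, and

$$z=f(G(z))=\frac1{2\pi i}\oint_\Gamma\frac{f(\zeta)}{\zeta-G(z)}\,d\zeta\qquad(|z|\le1).$$

The integral converges in $\|\cdot\|_1$. Using it in each variable,

$$a(1,\dots,1)=\frac1{(2\pi i)^d}\oint_{\Gamma^d}R(\zeta)\prod_if(\zeta_i)\,d\zeta_i. \tag{3.4}$$

The circle $|x|=e^{\mu v}$ is at distance at least $c\delta^2$ from the boundary of the annulus, and $\Phi^{-1}$ is bounded. By Cauchy's inequality, $\Gamma$ has length at most $C\delta^{-2}$.

Also $\operatorname{dist}(w_0,\partial\Omega)\ge c\delta$, so $|\nabla u|\le C/\delta$ on a disc of radius $c\delta$ about $w_0$. Hence $\operatorname{dist}(w_0,\Gamma)\ge c\delta^2$, and $|f|\le C/\delta$ on $\Gamma$. Insert these bounds and (3.3) into (3.4), and apply Lemma 3.1. ∎

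The next result shows that the exponent cannot be improved.

**Proposition 3.3.** *Let $|w_0|<1$. For every large $L$, with $\delta=L^{-4}$, there is a real sequence $a$ such that for all $m,k\ge0$*

$$|a(m)|\le C(1-\delta)^m,\qquad|\langle a,G^k\rangle|\le e^{-L}(1-c\delta)^k,\qquad a(1)\ge cL^{-1}e^{-\omega L}.$$

*Proof.* Take the second choice in (3.1). Let $j=\lceil L/\mu\rceil$ and $h=\Phi^{-j}$. Then $|h|=e^{-L'u}$ with $L'=j\mu\in[L,L+C]$. Define

$$a(m)=\frac1{2\pi i}\oint_{\partial K_r}f(\zeta)^mh(\zeta)\,d\zeta .$$

This is real by symmetry. On $\partial K_r$ we have $|f|=r$ and $|h|=1$, which gives the first bound.

Since $G(f(\zeta))=\zeta$, we have $\langle a,G^k\rangle=(2\pi i)^{-1}\oint\zeta^kh(\zeta)\,d\zeta$. Move the contour to $|\zeta|=\rho$, where $|h|\le e^{-L}$. As $\rho\le1-c\delta$, the second bound follows.

For the third, move the contour in the same way. The function $f$ jumps by $2\pi i/\theta$ across the slit, so

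$$a(1)=\frac1\theta\int_{-\rho}^{w_0}h(x)\,dx+\frac1{2\pi i}\int_{|\zeta|=\rho}f(\zeta)h(\zeta)\,d\zeta .$$

The last term is $O(e^{-L})$. On the slit, $h=e^{-L'u}$ is positive. Here $\operatorname{dist}(w_0,\partial\Omega)\ge c$, so $|\nabla u|\le C$ near $w_0$. By Lemma 3.1, $u\le\omega+C/L$ on $[w_0-1/L,w_0]$. The first term is therefore at least $cL^{-1}e^{-\omega L}$, and it dominates because $\omega<1$. ∎

### 3.2 Probabilistic tools

The first lemma is standard. We include a proof because we need a constant that depends only on $B$.

**Lemma 3.4.** *Let $(V_i)$ be stationary with values in $(-\infty,\infty]$ and $\alpha_V(j)\le Bj^{-4}$. Put $\mathbb G_n(t)=n^{-1/2}\sum_{i\le n}(\mathbf 1\{V_i\le t\}-\Pr(V_1\le t))$. Then $\mathbb E\|\mathbb G_n\|_\infty\le C(B)$, and $\mathbb G_n$ is asymptotically tight in $\ell^\infty(\mathbb R)$.*

*Proof.* A randomised quantile transform does not increase the mixing coefficients, so we may assume that $V_i$ is uniform on $[0,1]$.

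Let $I$ be an interval of length $p$, and let $\mathbb G_n(I)$ be the increment over $I$. Expand the fourth moment and split each ordered quadruple of indices at its largest gap, as in [10]. At most $3n(j+1)^2$ quadruples have largest gap $j$. The covariance inequality for bounded variables gives, with $\alpha_V(0):=1$,

$$\mathbb E\,\mathbb G_n(I)^4\le C\Big(\sum_{j\ge0}\min\{p,\alpha_V(j)\}\Big)^2+\frac Cn\sum_{j\ge0}(j+1)^2\alpha_V(j)\le C\big(p^{3/2}+n^{-1}\big).$$

For $2^l\le2n^{2/3}$, the expected maximum of $|\mathbb G_n(I)|$ over the dyadic intervals of length $2^{-l}$ is thus at most $C2^{-l/8}$. By monotonicity, the oscillation inside an interval of the last such level is at most the maximum at that level plus $Cn^{-1/6}$. Summing over all levels gives the bound. Summing over $l\ge l_0$ gives asymptotic equicontinuity. ∎

Split the moving sums in $\hat b_t(k)$ into residue classes modulo $k$, and replace the value $0$ by $+\infty$. Each class satisfies the hypothesis of Lemma 3.4. In $\mathcal V$, the variable $n_*$ is binomial with parameters $n$ and $1-e^{-\theta}$, and is independent of the working sequence. Therefore, in both classes and for all $k\ge1$,

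$$\mathbb E\sup_t|\hat b_t(k)-b_t(k)|\le C\sqrt{k/n},\qquad\mathbb E|\hat\theta-\theta|\le C/\sqrt n. \tag{3.5}$$

For $k>n_*/2$ we have used only that the error is at most $1$.

The second lemma lets us encode a hidden state in the digits of an observed one.

**Lemma 3.5.** *Let $\mathsf S$ be finite. Cut $[0,1)$ into $\ell|\mathsf S|$ equal cells, and assign $\ell$ of them to each $s\in\mathsf S$ uniformly at random. Let $A_s$ be the union of the cells of $s$. Fix $s_0,\dots,s_n\in\mathsf S$. Given the assignment, let $U_0,\dots,U_n$ be independent, with $U_i$ uniform on $A_{s_i}$. Then the unconditional law of $(U_0,\dots,U_n)$ is within $(n+1)^2/\ell$ in total variation of the uniform law on $[0,1)^{n+1}$.*

*Proof.* Under either law, the points lie in distinct cells with probability at least $1-(n+1)^2/\ell$. Conditionally on this event the two laws coincide, because both are uniform within cells and invariant under permutations of the cells. ∎

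We use Le Cam's method in the following form [20, Chapter 2]. Suppose a real parameter is constant on each of two finite families of models, and its two values differ by $s$. If some mixtures of the two families give laws of the data within total variation distance $1/2$, then the minimax absolute error is at least $s/4$.

### 3.3 Proof of Theorem 2.1

*Upper bound.* We have $\|\hat G^k-G^k\|_1\le k\|\hat G-G\|_1\le Ck|\hat\theta-\theta|$. The true sequence $a_t$ is a competitor in (2.3). Hence, for all $t$ and $k$,

$$|\langle\hat a_t-a_t,G^k\rangle|\le(1+k)^2\varepsilon_n,\qquad\varepsilon_n:=2\sum_{j\ge1}\frac{\sup_t|\hat b_t(j)-b_t(j)|}{(1+j)^2}+C|\hat\theta-\theta|+\frac1n .$$

By (3.5), $\mathbb E\varepsilon_n\le Cn^{-1/2}$. Apply Proposition 3.2 with $d=1$ and $\delta=(\log n)^{-4}$, and then Jensen's inequality. This gives

$$\mathbb E\|\hat F_n-F\|_\infty\le C(\log n)^{24}(\mathbb E\varepsilon_n)^{\omega-C/\log n}\le C(\log n)^{24}n^{-\omega/2}.$$

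If $|w_0|>1$, the bound is $C\,\mathbb E\varepsilon_n$ instead. The bounds for $\hat N_n$ follow from (3.5).

*Lower bound.* We prove the lower bound in (a) in the stronger form (b), in five steps.

**Step 1: the hidden chain.** Fix an integer $m_*\ge1$. Let $g$ be the probability distribution on $\{1,\dots,m_*\}$ proportional to $m^{-10}$. Let $e$ be a real sequence with $|e|\le g/2$, and let $q>0$ be a small constant.

Define a stationary Markov chain $(H_j)$ on the finite set $\mathsf S$ consisting of a rest state $o$ and the states $(m,i,\sigma,\sigma')$, where $1\le m\le m_*$, $0\le i\le m$ and $\sigma,\sigma'=\pm1$. It moves as follows.

* From $o$ it stays at $o$ with probability $1-q$, and moves to $(m,0,\sigma,\sigma')$ with probability $q\,(g(m)+\sigma\sigma'e(m))/4$.
* From $(m,i,\sigma,\sigma')$ it increases $i$ by one if $i<m$, and returns to $o$ if $i=m$.

We call the indices $j$ *sites*, and a run from $i=0$ to $i=m$ an *excursion of length $m$*. Set $v=10$ at the first site of an excursion if $\sigma=1$. Set $v=-10$ at its last site if $\sigma'=1$. Set $v=0$ otherwise.

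Let $X_t=\xi_{\Pi_t}$. For $\mathcal G$ take $\xi_j=v(H_j)$. For $\mathcal V$ fix an assignment as in Lemma 3.5 and take $\xi_j=v(H_j)+U_j$, where, given $H$, the $U_j$ are independent and uniform on $A_{H_j}$. In the latter case $\xi_j$ determines $H_j$. So $X$ is a stationary Markov process, and $S_m=\xi_m-\xi_0\neq0$ almost surely for $m\ge1$.

A jump of size at most $-15$ occurs exactly in an excursion with $m=1$ and $\sigma=\sigma'=1$. Hence

$$F(-15)=\frac q4\,\Pr(H_0=o)\,\big(g(1)+e(1)\big). \tag{3.6}$$

Here $\Pr(H_0=o)=(1+q\sum_m(m+1)g(m))^{-1}$. It is bounded below and does not depend on $e$.

**Step 2: mixing.** Run two independent stationary copies of $H$, and let $\tau$ be the first time both are at $o$. Let $W_j$ be the sum of the numbers of steps the two copies need to reach $o$ from time $j$.

Let each copy draw a proposed move out of $o$ at every step, and use it only when at $o$. On $\{\tau>j\}$ we then have $W_{j+1}\le W_j-1+\zeta_j$. Here the $\zeta_j\ge0$ are i.i.d., with $\mathbb E\zeta_j^p\le Cq$ for $1\le p\le8$. Also $\mathbb EW_0^4\le Cq$. These constants are absolute.

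The event $\tau>m$ implies $W_0+\sum_{j<m}\zeta_j\ge m+1$. If $q$ is so small that $\mathbb E\zeta_j\le1/2$, the inequalities of Markov and Rosenthal give, for all $m\ge0$,

$$\Pr(\tau>m)\le\Pr\Big(W_0\ge\frac{m+1}4\Big)+\Pr\Big(\sum_{j<m}(\zeta_j-\mathbb E\zeta_j)\ge\frac{m+1}4\Big)\le\frac{Cq}{(m+1)^4}.$$

The sequence $(H_{T_i})$ is a Markov chain, and the $\xi_{T_i}$ are conditionally independent given it. The coupling inequality gives, for $k\ge2$,

$$\alpha_Z(k)\le Cq\,\mathbb E(1+T_{k-1})^{-4}\le Cq\,k^{-4}.$$

Also $\alpha_Z(1)\le1/4$. We fix $q$, depending only on $\theta$, so that the mixing assumption holds with $B=1$. Then all the processes of Step 1 belong to the relevant class.

**Step 3: the information in the trajectory.** Let $p_0=G(0)$, and put

$$Q_1=G-p_0,\qquad Q_k=(G-p_0)^2G^{k-2}\quad(k\ge2).$$

The coefficient of $z^m$ in $Q_k$ is the probability that the walk leaves $0$ at its first step and first visits $m$ at step $k$. For each $m$ these coefficients have sum at most $1$ over $k$.

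Put $\beta_k=\langle e,Q_k\rangle$ and $\gamma_k=\langle g,Q_k\rangle$, so that $|\beta_k|\le\gamma_k$. Let $P_e$ be the law of $(v(H_{T_i}))_{0\le i\le n}$. We claim that, with $0/0=0$,

$$\mathrm{KL}(P_e\,\|\,P_0)\le n\sum_{k\ge1}\beta_k^2/\gamma_k. \tag{3.7}$$

Each site has one of four roles: rest, first, interior or last. Let $O$ record the roles of $T_0,\dots,T_n$ and, for each $i$, whether $T_{i-1}$ and $T_i$ lie in the same excursion. The law of $O$ does not depend on $e$.

Call an excursion *seen* if both its end sites are among $T_0,\dots,T_n$. The record $O$ determines the seen excursions. For each of them it also determines the number $k$ of steps from the last visit to its first site until the first visit to its last site.

The sequence of roles of the sites regenerates at every first site and every last site, and the steps of the walk are independent. So the probability of a record factorises over the time segments between consecutive visits to such sites, and these segments are conditionally independent given $O$. A segment that crosses a seen excursion in $k$ steps does so with excursion length $m$ with weight $g(m)$ times the coefficient of $z^m$ in $Q_k$. These weights sum to $\gamma_k$.

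Given all the lengths, the sign pairs of different excursions are independent, with laws $(1+\sigma\sigma'e(m)/g(m))/4$. Therefore, given $O$:

* the sign pairs of the seen excursions are independent, with laws $(1+\sigma\sigma'\beta_k/\gamma_k)/4$;
* the signs at all other visited end sites are uniform, and independent of these pairs and of each other.

The data are a function of $O$ and these signs. Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence, a seen excursion crossed in $k$ steps contributes at most $(\beta_k/\gamma_k)^2$. The probability that such a crossing starts at a given time is at most $\gamma_k$. This proves (3.7).

**Step 4: reduction to a sequence problem.** Suppose that the right side of (3.7) is at most $1/8$. By Pinsker's inequality, $P_e$ and $P_0$ are within $1/4$ in total variation. In $\mathcal G$ these are the laws of the data.

In $\mathcal V$, the data are a function of $(\xi_{T_i})_{i\le n}$ and of the independent pattern of intervals without jumps. Average over the assignment of cells. By Lemma 3.5, applied conditionally on $H$ and the walk, we may replace the $U_{T_i}$ by independent uniform variables at a cost of $(n+1)^2/\ell$ under each hypothesis. For large $\ell$ the two mixtures are therefore within $1/2$.

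In both cases, (3.6) and Le Cam's method give a risk of at least $c|e(1)|$, for $F$ and for $N$.

**Step 5: the choice of $e$.** If $\omega=1$, take $m_*=1$ and $e(1)=(8n)^{-1/2}$. The right side of (3.7) is then at most $1/8$, and the risk is at least $cn^{-1/2}$.

If $\omega<1$, let $L=\frac12\log n+34\log\log n$ and $m_*=\lceil L^6\rceil$. With $a$ and $\delta=L^{-4}$ from Proposition 3.3, put

$$e(m)=c_0\,\delta^{10}a(m)\,\mathbf 1\{1\le m\le m_*\}.$$

Since $\sup_mm^{10}(1-\delta)^m\le C\delta^{-10}$, we have $|e|\le g/2$ for a small constant $c_0$.

Each $Q_k$ has no constant term and is a combination of at most three consecutive powers of $G$. Truncating $a$ at $m_*$ changes the numbers $\langle a,Q_k\rangle$ by a total of at most $\sum_{m>m_*}|a(m)|\le Ce^{-cL^2}$. Hence, with $k_*=\lfloor c_1m_*\rfloor$ for a small constant $c_1$,

$$\max_k|\beta_k|\le Ce^{-L},\qquad\sum_{k>k_*}|\beta_k|\le Ce^{-cL^2}.$$

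The function $Q_k/Q_k(1)$ generates a law on the positive integers with mean at most $Ck$, and $Q_k(1)\ge(1-p_0)^2$. If $c_1$ is small enough, Markov's inequality gives $\gamma_k\ge cm_*^{-10}$ for $k\le k_*$. For $k>k_*$ we use $\beta_k^2/\gamma_k\le|\beta_k|$. Thus

$$n\sum_k\beta_k^2/\gamma_k\le Cn\big(L^{66}e^{-2L}+e^{-cL^2}\big)\longrightarrow0 .$$

By Step 4, for large $n$ the risk is at least

$$c\,e(1)\ge cL^{-41}e^{-\omega L}\ge c\,n^{-\omega/2}(\log n)^{-75}.$$

This proves (a) and (b).

*Non-identifiability.* Let $H$ be the stationary walk on $\{0,1,2,3\}$ that moves by $\pm1$ modulo $4$ with probabilities $(1\pm s)/2$. Take $\xi_j=10H_j$. For $\mathcal V$, add independent variables uniform on $[0,1)$. In both cases $X_t=\xi_{\Pi_t}$ is Markov, and $F(-15)=(1+s)/8$.

In the Fourier basis the transition matrix of $H$ has eigenvalues $1,is,-1,-is$. That of $(H_{T_i})$ has their images under $G$. Since $G(i\pi/\theta)=G(-i\pi/\theta)$, the choices $s=\pi/\theta$ and $s=-\pi/\theta$ give the same law of the observations. Both are admissible when $\theta\ge\pi$.

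For these choices the non-trivial eigenvalues of $(H_{T_i})$ have modulus at most $2/(e^\pi-1)<1/10$. Hence $\alpha_Z(k)\le10^{1-k}/4\le k^{-4}$. This proves (c). ∎

### 3.4 Proof of Theorem 2.3

On a neighbourhood of $\theta$, the function $c_k$ and its first two derivatives are $O(\varrho^k)$ for some $\varrho<1$. By (2.2) and (2.4), $F(t)=\sum_kc_k(\theta)b_t(k)$. Taylor's formula and (3.5) give, uniformly in $t$,

$$\sqrt n(\tilde F_n-F)(t)=\sqrt{\frac n{n_*}}\sum_kc_k(\theta)\sqrt{n_*}\big(\hat b_t(k)-b_t(k)\big)+\sqrt n(\hat\theta-\theta)D(t)+o_{\Pr}(1).$$

We have $n_*/n\to1-e^{-\theta}$ in probability, and $\sqrt n(\hat\theta-\theta)$ is asymptotically centred normal with variance $e^\theta-1$. Both are functions of $n_*$, which is independent of $(Z_i)$. It therefore suffices to find the limit of the sum along deterministic $n_*\to\infty$. That limit is then independent of the limit of the second term.

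The part of the sum with $k\le k_0$ is asymptotically tight by Lemma 3.4. Its finite-dimensional distributions are asymptotically normal, by the central limit theorem for bounded stationary sequences with summable strong mixing coefficients [12, Theorem 18.5.4]. The remaining part has expected uniform norm at most $C\sum_{k>k_0}\sqrt k\,\varrho^k$, uniformly in $n_*$.

Finally, for indicators of moving sums of lengths $k$ and $l$, the absolute covariances summed over all lags are at most $C(k+l)$. So the limiting covariances of the truncated sums converge to $\sum_j\operatorname{Cov}(\psi_{s,0},\psi_{t,j})$ as $k_0\to\infty$. Letting $k_0\to\infty$ completes the proof. ∎

### 3.5 Proof of Theorem 2.4

Let $\Psi_d(y_1,\dots,y_d)$ be the mean of $\Psi$ on the path from $0$ that has successive jumps $y_1,\dots,y_d$ at $d$ ordered uniform times in $[0,t_0]$. Define

$$a_d(m_1,\dots,m_d)=\mathbb E\,\Psi_d\big(S_{m_1},\ S_{m_1+m_2}-S_{m_1},\ \dots,\ S_{m_1+\dots+m_d}-S_{m_1+\dots+m_{d-1}}\big).$$

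Then

$$\mathbb E\Psi(X-X_0)=\sum_{d\ge0}e^{-\lambda t_0}\frac{(\lambda t_0)^d}{d!}\,a_d(1,\dots,1), \tag{3.8}$$

and the term $d=0$ is known.

The number $b_d(k)=\langle a_d,\prod_iG(z_i)^{k_i}\rangle$ is the mean of $\Psi_d$ evaluated at the sums of consecutive groups of $k_1,\dots,k_d$ terms of the working sequence. Estimate it by the corresponding moving average, or by $0$ if $\sum_ik_i>n_*/2$. The covariance inequality bounds the mean absolute error by $Cn^{-1/2}\prod_i(1+k_i)^{1/2}$. The sum of these errors with weights $\prod_i(1+k_i)^{-2}$ is at most $C^dn^{-1/2}$.

Fit a $[0,1]$-valued array $\hat a_d$ as in (2.3), with these weights and the true $G$. Apply Proposition 3.2 with a fixed $\delta$ such that $C\delta^{1/4}\le\min\{2\eta,\omega/2\}$. As in Section 3.3,

$$\mathbb E|\hat a_d(1,\dots,1)-a_d(1,\dots,1)|\le C^dn^{-\omega/2+\eta}.$$

Substituting $\hat a_d$ into (3.8) proves the bound, since the Poisson weights make $C^d$ summable.

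For a general state space, let $\Psi_d$ be a function of the $d+1$ successive states, and put $a_d(m)=\mathbb E\Psi_d(\xi_0,\xi_{m_1},\dots,\xi_{m_1+\dots+m_d})$. Estimate the term $d=0$ by a sample mean. The rest of the argument is unchanged.

For optimality, let $\Psi$ indicate that a jump of size at most $-15$ occurs in $[0,t_0]$, and use the processes of Section 3.3. For these,

$$\mathbb E\Psi=1-\mathbb E(1-p)^V,\qquad p=\tfrac14\big(1+e(1)/g(1)\big),$$

where $V$ counts the excursions of length one crossed during $[0,t_0]$. The law of $V$ does not depend on $e$, and $\Pr(V=1)\ge c$ with $c$ depending also on $t_0$. The two hypotheses therefore differ by at least $c\,e(1)$, and Steps 4 and 5 apply. ∎

### 3.6 Proof of Theorem 2.5

Rescale time so that $\Delta=1$, and put $\nu=\theta/2$. Let $x_1<\dots<x_J$ be equally spaced, with $x_1=e^{-\theta/2}$ and $x_J=e^{-\theta/4}$. Let $e_1,\dots,e_J$ be real with $|e_j|\le1/(2J)$.

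Consider the stationary continuous-time chain with states $o$ and $(j,\sigma)$, where $1\le j\le J$ and $\sigma=\pm1$. It has two kinds of transition.

* At rate $\nu$, from any state, it is *reset* to $(j,\sigma)$ with probability $(1/J+\sigma e_j)/2$.
* From $(j,\sigma)$ it moves to $o$ at rate $-\log x_j$.

Put $X=0$ in state $o$ and $X=20-10\sigma+U$ in state $(j,\sigma)$. Here $U$ is drawn afresh at each reset, uniformly from the set $A_{(j,\sigma)}$ of Lemma 3.5. Then $X$ is Markov with rates at most $\theta$, and $\alpha_Z(k)\le e^{-\nu(k-1)}$. So $X\in\mathcal M$ if $B$ is large enough.

The only jumps with size in $(9,12]$ go from $o$ to a state with $\sigma=1$. Hence

$$N(12)-N(9)=\frac\nu2\Pr(X_0=0)\Big(1+\sum_je_j\Big), \tag{3.9}$$

where $\Pr(X_0=0)\ge1/3$ does not depend on $e$.

As in Step 4, Lemma 3.5 allows us to treat the variables $U$ as independent and uniform on $[0,1)$. We now reveal more information. First reveal which unit intervals contain a reset, going back to the last such interval before time $0$. There are at most $n+1$ of them. For each, reveal the number $k$ of integer times that the state created by its last reset would survive in the absence of later resets. Reveal its sign $\sigma$ if $k\ge1$. Together with the noise, this determines the data.

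Given the reset intervals, these records are independent and identically distributed. Given $j$, a value $k\ge1$ has probability $p_j(k)=\phi(x_j)x_j^{k-1}(1-x_j)$, where

$$\phi(w)=\int_0^1\frac{\nu e^{-\nu s}}{1-e^{-\nu}}\,w^s\,ds=\frac{\nu}{1-e^{-\nu}}\cdot\frac{1-e^{-\nu}w}{\nu-\operatorname{Log}w}.$$

The Kullback–Leibler divergence from the model with $e=0$ is therefore at most

$$(n+1)\sum_{k\ge1}\frac{\big(\sum_je_jp_j(k)\big)^2}{J^{-1}\sum_jp_j(k)}. \tag{3.10}$$

Fix $\rho$ with $x_J<\rho<\sqrt{x_J}$. For $\varepsilon>0$ define

$$h(w)=\prod_{j=1}^J\frac{\rho^2-x_jw}{\rho\,(x_j-w)},\qquad e_j=\varepsilon\operatorname*{Res}_{w=x_j}\frac{h(w)}{\phi(w)} .$$

Equal spacing gives $\prod_{i\ne j}|x_i-x_j|\ge c^J$, so $|e_j|\le\varepsilon C^J$. Also $|h|=1$ on $|w|=\rho$. By the residue theorem,

$$\Big|\sum_je_jp_j(k)\Big|=\frac\varepsilon{2\pi}\Big|\oint_{|w|=\rho}w^{k-1}(1-w)h(w)\,dw\Big|\le2\varepsilon\rho^k .$$

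The denominator in (3.10) is at least $cx_J^k/J$. As $\rho^2<x_J$, (3.10) is at most $CnJ\varepsilon^2$.

Take $\varepsilon=c_0(nJ)^{-1/2}$ and $J=\lfloor c_1\log n\rfloor$, with $c_0$ and $c_1$ small. Then (3.10) is at most $1/8$, and $|e_j|\le1/(2J)$ for large $n$.

It remains to bound $\sum_je_j$ from below. Apply the residue theorem to $h/\phi$ on the disc $|w|<\rho$ slit along $[-\rho,0]$. The circle contributes $O(1)$. The slit contributes a non-zero constant times

$$\int_{-\rho}^0\frac{h(x)}{1-e^{-\nu}x}\,dx .$$

On the slit $h>0$ and $|h'/h|\le CJ$, while $h(0)\ge(\rho/x_J)^J$. Hence, for large $n$,

$$\Big|\sum_je_j\Big|\ge\varepsilon\big(cJ^{-1}(\rho/x_J)^J-C\big)\ge n^{-1/2+c}.$$

The theorem follows from (3.9) and Le Cam's method. ∎

### 3.7 Proof of Lemma 2.2

The set $K$ contains the arc $\{w_0+\kappa e^{i\phi}:|\phi|\le\theta\}$. The circle that carries this arc lies inside the unit disc in $\mathcal G$, and also in $\mathcal V$ when $\theta>\log3$. Brownian motion from $w_0$ first meets that circle at a uniformly distributed point. This gives $\omega\le1-\theta/\pi$.

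For the remaining claims consider $\mathcal G$, and let $P(w)=\operatorname{Re}\frac{1+w}{1-w}$. This function is harmonic in the unit disc, vanishes on the unit circle except at $1$, and has $P(0)=1$. Write $w=e^\zeta$ with $\operatorname{Re}\zeta<0$ and $|\operatorname{Im}\zeta|\le\pi$. The partial fraction expansion of $\coth$ gives

$$P(e^\zeta)=\sum_{j\in\mathbb Z}\frac{2|\operatorname{Re}\zeta|}{|\zeta+2\pi ij|^2}.$$

The set $K$ corresponds to the disc $|\zeta+\theta|\le\theta$. The term $j=0$ equals $1/\theta$ on the boundary of this disc and is smaller outside it. The other terms have a sum between $0$ and $C\min\{1,|\operatorname{Re}\zeta|\}$, with $C$ absolute.

So $P$ is bounded on the unit disc minus $K$, and $1/\theta\le P\le1/\theta+C\theta$ on $\partial K\setminus\{1\}$. Optional stopping gives

$$(1-\omega_{\mathcal G})\,\theta^{-1}\le1\le(1-\omega_{\mathcal G})\,(\theta^{-1}+C\theta).$$

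This yields $\omega_{\mathcal G}\ge1-\theta$ and $\omega_{\mathcal G}=1-\theta+O(\theta^3)$. ∎

## References

1. D. Belomestny, E. Morozova and V. Panov. Decompounding under general mixing distributions. arXiv:2405.05419.
2. M. Bladt and M. Sørensen. Statistical inference for discretely observed Markov jump processes. *J. R. Stat. Soc. B* 67 (2005), 395–410.
3. B. Buchmann and R. Grübel. Decompounding: an estimation problem for Poisson random sums. *Ann. Statist.* 31 (2003), 1054–1074.
4. X. Chen, A. De, C. H. Lee, R. Servedio and S. Sinha. Polynomial-time trace reconstruction in the smoothed complexity model. *Proc. SODA*, 2021.
5. A. J. Coca. Efficient nonparametric inference for discretely observed compound Poisson processes. *Probab. Theory Related Fields* 170 (2018); arXiv:1512.08472.
6. A. J. Coca. Adaptive nonparametric estimation for compound Poisson processes robust to the discrete-observation scheme. arXiv:1803.09849.
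7. J. R. Cuthbert. On uniqueness of the logarithm for Markov semi-groups. *J. London Math. Soc.* (2) 4 (1972), 623–630.
8. A. De, R. O'Donnell and R. Servedio. Sharp bounds for population recovery. arXiv:1703.01474.
9. F. M. Dekking and P. Liardet. On random walks in random scenery. arXiv:math/0608218.
10. P. Doukhan and S. Louhichi. A new weak dependence condition and applications to moment inequalities. *Stochastic Process. Appl.* 84 (1999), 313–342.
11. S. Gugushvili, E. Mariucci and F. van der Meulen. Decompounding discrete distributions: a non-parametric Bayesian approach. arXiv:1903.11142.
12. I. A. Ibragimov and Yu. V. Linnik. *Independent and Stationary Sequences of Random Variables*. Wolters-Noordhoff, 1971.
13. G. F. Lawler. *Conformally Invariant Processes in the Plane*. American Mathematical Society, 2005.
14. A. Moitra and M. Saks. A polynomial time algorithm for lossy population recovery. arXiv:1302.1515.
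15. R. Nickl and M. Reiß. A Donsker theorem for Lévy measures. *J. Funct. Anal.* 263 (2012), 3306–3332.
16. R. Nickl and J. Söhl. Bernstein–von Mises theorems for statistical inverse problems II: compound Poisson processes. *Electron. J. Stat.* 13 (2019), 3513–3571.
17. Y. Polyanskiy, A. T. Suresh and Y. Wu. Sample complexity of population recovery. *Proc. COLT*, 2017; arXiv:1702.05574.
18. J. M. O. Speakman. Two Markov chains with a common skeleton. *Z. Wahrsch. Verw. Gebiete* 7 (1967), 224.
19. M. Trabs. Information bounds for inverse problems with application to deconvolution and Lévy models. *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015); arXiv:1307.6610.
20. A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
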